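\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Cauchy combination without normality: analytic $p$-values are calibrated in every tame model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy combination test and the harmonic mean $p$-value are applied to statistics of all kinds, but their justification rests on an assumption about the joint tails, such as bivariate normality or multivariate regular variation. We show that no such assumption needs to be checked. Suppose only that the null density and the test statistics can be written with arithmetic operations, exponentials, logarithms, case distinctions and optimization. Then, for any fixed number of exact $p$-values, the ratio of size to level of the harmonic mean test tends to one as the level tends to zero. The ratio for the Cauchy test has a limit of at most one, which we identify. The approximation is uniform over all parameter values, including all covariance matrices, outside a bounded number of ranges of levels. The Benjamini--Hochberg procedure has a similar guarantee. The main tool is a theorem in tame geometry: parametric integrals of nonnegative functions given by such formulas are again given by such formulas, up to an arbitrarily small relative error. The error term in our results cannot be removed. For every sample size, the Simes inequality is false for three two-sided $t$-tests.
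\end{abstract}

\noindent\textbf{Keywords:} Cauchy distribution; False discovery rate; Harmonic mean $p$-value; Non-Gaussian statistics; O-minimality; Simes inequality.

\section{Introduction}

A rule for combining $p$-values is most useful when it can be calibrated without knowing how they depend on one another. The Cauchy combination test of \citet{LX} and the harmonic mean $p$-value of \citet{Wilson} are popular for this reason. They are used to pool $t$-tests, variance component tests and likelihood ratio tests computed from the same data, usually at very small levels. Some condition is needed, because under arbitrary dependence the harmonic mean of $d$ $p$-values must be inflated by a factor of about $\log d$ \citep{VW}.

\citet{LX} proved that the Cauchy statistic has a standard Cauchy tail when the underlying statistics are pairwise normal, and they posed the extension to non-Gaussian statistics as an open problem. Later work has replaced normality by other hypotheses on the joint tails. \citet{Fang} treated other heavy-tailed transformations, \citet{Long} other bivariate copulas, and \citet{GJW} pairwise asymptotic independence. The most general results, and the closest to ours, are those of \citet{CGSS} and \citet{GMWW}. They assume multivariate regular variation, under which the harmonic mean test is asymptotically exact and the Cauchy test is asymptotically valid. That hypothesis asserts that certain ratios of vanishing probabilities converge. It can fail, and it has had to be verified model by model. For two nonlinear statistics of one non-Gaussian sample, the probabilities involved are high-dimensional integrals whose asymptotics are generally unknown.

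In this article we remove the hypothesis for all models that can be written down by a formula, in a precise sense. There are three main results.
\begin{enumerate}
\item In every such model the $p$-values are automatically regularly varying, the harmonic mean test is asymptotically exact, and the Cauchy test is asymptotically valid (Theorem~\ref{thm:main} and Corollary~\ref{cor:mrv}).
\item The approximation is uniform over the whole parameter space, apart from a bounded number of bounded ranges of $\log\alpha$ (Theorem~\ref{thm:unif}). The same is true for false discovery rate control by the procedure of \citet{BH} (Theorem~\ref{thm:bh}).
\item Exact validity fails even in a textbook setting. \citet{Zhang} recently proved the inequality of \citet{Simes} for a fixed number of two-sided $z$-tests at all sufficiently small levels. We show that its analogue for $t$-tests is false, however large the sample (Theorem~\ref{thm:t}).
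\end{enumerate}
The first two results come from one observation and one new theorem. The observation is that the harmonic mean test is calibrated on average over $\log\alpha$ under any dependence, so it can fail in the limit only by oscillating. The theorem is that probabilities in a model given by a formula cannot oscillate (Theorem~\ref{thm:int}). The number of $p$-values is fixed throughout. For fixed levels and growing $d$, see \citet{Ota}.

Section~\ref{sec:null} treats the null distribution and Section~\ref{sec:fdr} the false discovery rate. Section~\ref{sec:app} gives examples and the result on $t$-tests, and Section~\ref{sec:disc} lists what remains open. The proofs are in the supplementary material at the end.

\section{Null distribution}\label{sec:null}

Given $p$-values $p_1,\dots,p_d$ and positive weights $\omega_i$ with sum one, put
\[
T=\sum_{i=1}^d\omega_i\cot(\pi p_i),\qquad H=\sum_{i=1}^d\frac{\omega_i}{p_i},\qquad H^-=\sum_{i=1}^d\frac{\omega_i}{1-p_i}.
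\]
The Cauchy test rejects when $T>\cot(\pi\alpha)$, and the harmonic mean test rejects when $H\ge1/\alpha$. A $p$-value is \emph{exact} if it is uniform on $(0,1)$, and \emph{valid} if $P(p_i\le s)\le s$ for all $s$.

\subsection{Tail approximation in tame models}

A set is \emph{definable} if it belongs to the structure $\R_{\mathrm{an},\exp}$. This means that it is described by a finite formula with real constants, $+$, $\times$, $<$, $\exp$, analytic functions restricted to compact boxes, logical connectives, and quantifiers over real variables. A function is definable if its graph is. Logarithms, real powers, order statistics, matrix inverses and eigenvalues are definable. So are suprema of definable functions over definable sets and their unique maximizers. The sine function on the whole line and the set of integers are not.

We call a function $g\ge0$ \emph{tame} if for every $\eps>0$ there is a definable $\tilde g$ with
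\[
\tilde g\le g\le(1+\eps)\tilde g\quad\text{everywhere}.
\]
We use two conditions.
\begin{enumerate}
\item[(C.1)] (\emph{Model}) The parameter $\vartheta$ ranges over a definable set $\Theta$. The random vector $Y\in\R^n$ has a density proportional to $f(\vartheta,\cdot)$, where $f$ is definable.
\item[(C.2)] (\emph{$P$-values}) Each $p_i=p_i(\vartheta,Y)$ is a tame Borel function of $(\vartheta,Y)$.
\end{enumerate}
The vector $Y$ may be latent, and the data may be any definable function of $(\vartheta,Y)$. Singular covariance matrices and binary outcomes are therefore allowed. Condition (C.2) holds whenever $p_i$ is a tail area of a definable statistic under a definable reference density, as we show in Section~\ref{sec:why}. In that case $1-p_i$ is tame too. Neither condition restricts the strength or the sign of the dependence.

\begin{theorem}\label{thm:main}
Assume (C.1) and (C.2), fix $\vartheta$, and suppose that the $p$-values are exact. Then
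\[
\lim_{t\to\infty}tP(H>t)=1.
\]
If the functions $1-p_i$ are also tame, then the limit $\kappa=\lim_{t\to\infty}tP\{\min(H,H^-)>t\}$ exists, and for a standard Cauchy variable $W_0$,
\[
\lim_{t\to\infty}\frac{P(T>t)}{P(W_0>t)}=1-\kappa .
\]
We have $\kappa=0$ if and only if $P(p_i\le s,\ p_j\ge1-s)=o(s)$ as $s\to0$ for all $i,j$.
\end{theorem}

So the Cauchy test is never liberal in the limit. It is conservative exactly when an extremely small $p$-value can be cancelled by one that is extremely close to one.

\begin{corollary}\label{cor:mrv}
Under (C.1) and (C.2), for exact $p$-values and all $a_1,\dots,a_d\ge0$, the limit
\[
\lim_{s\to0}s^{-1}P(p_i<a_is\text{ for some }i)
\]
exists. That is, $(1/p_1,\dots,1/p_d)$ is multivariate regularly varying.
\end{corollary}

The regular variation hypothesis on the small $p$-values in \citet{CGSS} and \citet{GMWW} is thus automatic in these models.

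\subsection{Why tame models?}\label{sec:why}

Let $\phi(\ell)=e^\ell P(H\ge e^\ell)$, the ratio of size to level at $\alpha=e^{-\ell}$.

\begin{lemma}\label{lem:avg}
For exact $p$-values with any joint distribution and all $0\le a<b$,
\[
\Bigl|\int_a^b\{\phi(\ell)-1\}\,d\ell\Bigr|\le\log d .
\]
For valid $p$-values the integral is at most $\log d$.
\end{lemma}

If $\phi$ has a limit, that limit must be one. For regularly varying vectors this conclusion is known \citep{BFG,CGSS}. The difficulty is that $\phi$ need not converge. Let $p_1$ be uniform, and set $p_2=3\cdot2^{-k}-p_1$ when $2^{-k}<p_1\le2^{1-k}$. Then $p_2$ is uniform too. By Jensen's inequality, both tests with equal weights have size at least $4\alpha/3$ at every level $\alpha=3\cdot2^{-k-1}$, $k\ge2$.

A definable function of one variable is eventually monotone, so it cannot oscillate in this way. But $\phi$ is an integral, and integrals of definable functions need not be definable. The following theorem overcomes this obstacle.

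\begin{theorem}\label{thm:int}
If $g:\R^k\times\R^n\to[0,\infty)$ is definable, then $x\mapsto\int_{\R^n}g(x,y)\,dy$ is tame.
\end{theorem}

For globally subanalytic integrands, which do not involve the unrestricted exponential, the integral is exactly definable \citep{CLR}. The same holds for sums of products of such functions and their logarithms \citep{CM}. Those results exclude the normal density. To our knowledge Theorem~\ref{thm:int} is new.

A ratio of finite tame functions with positive denominator is tame. So under (C.1), the expectation of a nonnegative definable function is a tame function of all its parameters. In particular, let $S_i$ be a definable statistic and $g\ge0$ a definable reference density, possibly unnormalized. Then
\[
p_i(\vartheta,y)=\int I\{S_i(y')\ge S_i(y)\}\,g(\vartheta,y,y')\,dy'\Big/\int g(\vartheta,y,y')\,dy'
\]
and its complement are tame. This covers tail areas under the true null law and under the normal, $t$, $\chi^2$ and $F$ laws.

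\subsection{Approximation uniformly over the model}

A limit at fixed $\vartheta$ says nothing about parameters that are close to degenerate at the level in use. The next result is non-asymptotic and covers all parameters at once.

\begin{theorem}\label{thm:unif}
Assume (C.1) and (C.2), with exact $p$-values for every $\vartheta\in\Theta$. For each $\eps\in(0,1)$ there is an integer $N$, depending only on $\eps$, the model and the functions $p_i$, with the following property. For every $\vartheta$ and every choice of weights,
\[
(1-\eps)\alpha\le P_\vartheta(H\ge1/\alpha)\le(1+\eps)\alpha
\]
for all $\alpha\in(0,1]$, except when $\log(1/\alpha)$ lies in one of at most $N$ intervals, each of length at most $2\eps^{-1}\log d$. For valid $p$-values the upper bound holds in the same sense.
\end{theorem}

Since $\cot(\pi p)\le1/(\pi p)$, the rejection region of the Cauchy test at level $\alpha<1/2$ lies inside that of the harmonic mean test at level $\tan(\pi\alpha)/\pi=\alpha+O(\alpha^3)$. With equal weights, $H\ge k/(dp_{(k)})$ for every $k$, so the Simes rejection region lies inside that of the harmonic mean test at the same level. The upper bound therefore applies to both tests.

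\subsection{Remarks}

{\bf Remark 1}. The exceptional intervals may move with $\vartheta$, and they cannot be dispensed with. Let $p_1$ be uniform, and let $p_2=\vartheta-p_1$ if $p_1<\vartheta$ and $p_2=p_1$ otherwise. This model satisfies (C.1) and (C.2). With equal weights, the size at $\alpha=\vartheta/2$ is at least $2\alpha$.

\medskip\noindent
{\bf Remark 2}. Conditions (C.1) and (C.2) are checked by inspecting formulas. The user needs no information about the joint distribution to apply the tests.

\medskip\noindent
{\bf Remark 3}. The individual $p$-values must be valid at small levels. An inaccurate large-sample approximation is tame, but combining does not repair it.

\section{False discovery rate}\label{sec:fdr}

The same principle applies when only the hypotheses in a set $\mathcal H_0$ are true. The Benjamini--Hochberg procedure at level $q$ rejects the $R(q)$ smallest $p$-values, where $R(q)$ is the largest $k$ with $p_{(k)}\le kq/d$, or zero if there is none. Its false discovery rate $\mathrm{FDR}_\vartheta(q)$ can exceed $q$ even for two-sided Gaussian tests \citep{Dobriban,Lei}. Small levels in Gaussian models are studied by \citet{Wei}.

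\begin{theorem}\label{thm:bh}
Assume (C.1) and (C.2), and suppose that $p_i$ is valid for $i\in\mathcal H_0$ and every $\vartheta$. Put $\pi_0=|\mathcal H_0|/d$. For each $\eps>0$ there is an $N$ such that, for every $\vartheta$,
\[
\mathrm{FDR}_\vartheta(q)\le(\pi_0+\eps)q
\]
for all $q\in(0,1]$, except when $\log(1/q)$ lies in one of at most $N$ intervals of length at most $N$. In particular, $\limsup_{q\to0}\mathrm{FDR}_\vartheta(q)/q\le\pi_0$ for every $\vartheta$.
\end{theorem}

No positive dependence is assumed, and the false hypotheses may have any effect sizes.

\section{Applications}\label{sec:app}

\subsection{Models covered}

Conditions (C.1) and (C.2) hold in each of the following settings, for any fixed sample size, when the $p$-values are tail areas under the null law.
\begin{itemize}
\item Model 1 (Estimated variances): $t$, $F$, Hotelling and Wilks statistics from a multivariate normal sample, with any covariance matrix as the parameter.
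\item Model 2 (Omnibus tests): linear, quadratic, maximum-type and largest-eigenvalue statistics computed from the same normal or multivariate $t$ data.
\item Model 3 (Non-Gaussian errors): least squares, quantile or likelihood-based statistics in a regression with Laplace, logistic, gamma, Weibull, lognormal or Student errors, or finite mixtures of these.
\item Model 4 (Nonregular problems): likelihood ratio statistics for mixtures or order restrictions, and Wald statistics at singular points of a polynomial hypothesis.
\end{itemize}

For example, consider two-sided $t$-tests with $\nu$ degrees of freedom, each with its own variance estimate. Write the $i$th statistic as $\sqrt\nu\,x_i/\|r_i\|$, where the normal numerators are independent of the residual vectors $r_i\in\R^\nu$. The event $p_j\ge1-s$ is $|x_j|\le c_s\|r_j\|$, with $c_s=O(s)$. If variables $i$ and $j$ are not perfectly correlated, then $x_j$ has a bounded density given $(x_i,r_i,r_j)$. Hence
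\[
P(p_i\le s,\ p_j\ge1-s)\le Cs\,E[\|r_j\|I(p_i\le s)]=o(s).
\]
If they are perfectly correlated, then $p_i=p_j$. So $\kappa=0$, and the Cauchy test is asymptotically exact for every $\nu$ and every covariance matrix.

\subsection{The Simes inequality for $t$-tests}

The Simes test rejects when $R(\alpha)\ge1$. Under the global null its size is the false discovery rate at level $\alpha$. One might hope that in a model as regular as Model 1 the bounds above hold with $\eps=0$ at small levels, as the Simes bound does for $z$-tests \citep{Zhang}. They do not.

\begin{theorem}\label{thm:t}
For every $\nu\ge1$ there are a $3\times3$ covariance matrix $\Sigma$ and a constant $c>0$ with the following property. For $\nu+1$ independent observations from $N_3(0,\Sigma)$, the Simes test applied to the three two-sided one-sample $t$-tests has size
\[
\alpha+c\alpha^2+o(\alpha^2),\qquad\alpha\to0 .
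\]
At each sufficiently small $\alpha$, the size also exceeds $\alpha$ for some nonsingular covariance matrix.
\end{theorem}

In the example, one variable is a linear combination of the other two. When two variance estimates are small, so is the third. Triple exceedances then have probability of order $\alpha^2$, while the contributions of pairs cancel at that order.

\section{Discussion}\label{sec:disc}

For a fixed number of tests, the robustness of the Cauchy and harmonic mean tests is not a Gaussian phenomenon. It follows from an averaging inequality that holds under any dependence, together with the absence of oscillation. Theorem~\ref{thm:int} supplies the second ingredient for a whole class of models, and it may be useful for other questions about the existence of tail limits.

Our results have limits. They give no rate of convergence and no numerical value of $N$, and they do not let $d$ or the sample size grow. Counts with infinite support, such as Poisson data, fall outside (C.1). Theorem~\ref{thm:t} concerns a second-order excess at small levels, and it leaves open the Simes inequality for two-sided $z$-tests at general levels.

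\section*{Supplementary material}

\subsection*{S.1 Facts about definable functions}

We write \emph{subanalytic} for globally subanalytic, that is, definable without the unrestricted exponential. We use the following published results.
\begin{enumerate}
\item[(F1)] (\citealp{DM}; \citealp{vdD}) A definable subset of $\R$ is a finite union of points and intervals, and their number is bounded in any definable family. A definable function of one variable has a limit in $[-\infty,\infty]$ at infinity. Given finitely many definable sets and functions on $\R^m$, there is a finite partition into definable cells, compatible with the sets, such that on each cell each function agrees with a definable $C^1$ function on an open neighbourhood. The nonempty fibres of a cell in the last coordinate are points or open intervals. All of this also holds with ``subanalytic'' in place of ``definable''.
\item[(F2)] \citep{DMM} The domain of a definable function has a finite definable partition, on each part of which the function is a finite composition of subanalytic functions, $\exp$ and $\log$.
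\item[(F3)] (Preparation theorem; \citealp{LR}) Let $g_1,\dots,g_J$ be subanalytic functions of $(u,w)\in\R^r\times\R$. There is a finite subanalytic partition such that on each part
\[
g_j(u,w)=a_j(u)\,|w-\theta(u)|^{\lambda_j}\,U_j(u,w),\qquad j=1,\dots,J .
\]
Here $a_j$ and $\theta$ are subanalytic, $w\ne\theta(u)$, the $\lambda_j$ are rational constants, and $C^{-1}\le U_j\le C$ for a constant $C$.
\end{enumerate}

\subsection*{S.2 Proof of Theorem~\ref{thm:int}}

The iteration in Step 2 is modelled on asymptotic integration in Hardy fields of finite rank \citep{Ros}. Step 4 is a form of the valuation inequality of \citet{Wilkie}.

\medskip\noindent\emph{Step 0: reductions.}
Replace $g$ by $\min(g,R)I(\|y\|\le R)$ and regard $R$ as a further parameter. If $F(x,R)$ approximates the truncated integral, then $\sup_RF(x,R)$ is definable and, by monotone convergence, approximates the full integral with the same relative error. So we may assume that each $g(x,\cdot)$ is bounded and has bounded support. This property passes to a definable lower approximation of a partial integral. Integrating one coordinate at a time, we may take $n=1$.

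A \emph{piece} is a member of a finite definable partition of $\R^k\times\R$. A finite sum of tame functions is tame, so we may refine the partition finitely often and treat one piece at a time. By (F1) we may assume that its nonempty fibres $J_x$ are open intervals, and that any finitely many given definable functions are $C^1$ in $y$ and of constant sign on it. We may also assume $g>0$. A prime denotes $\partial/\partial y$, and $\mu_x$ is the finite measure $g(x,y)\,dy$ on $J_x$.

\medskip\noindent\emph{Step 1: a class closed under differentiation.}
By (F2), on a piece $g$ is a subanalytic function of $(x,w)$, where $w=(w_0,\dots,w_m)$ and $w_0=y$. For $l\ge1$, $w_l$ equals $\exp h_l$ or $\log h_l$, where $h_l$ is a subanalytic function of $(x,w_0,\dots,w_{l-1})$. Fix these functions. Call a function of $(x,y)$ \emph{admissible} if, after a refinement, it is on each piece a subanalytic function of $(x,w(x,y))$.

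The derivative of an admissible function is admissible. To see this, take a subanalytic $C^1$ cell decomposition for the outer function, and refine so that $(x,w(x,y))$ stays in one cell on each piece. The chain rule then expresses the derivative through subanalytic functions of $(x,w)$ and the $w_l'$. The same argument, by induction on $l$, shows that $w_l'$ is admissible, since it equals $w_lh_l'$ or $h_l'/h_l$.

\medskip\noindent\emph{Step 2: successive changes of variable.}
Put $L_0=y$ and $G_1=g$. Given a positive admissible $G_j$, put $L_j=\log G_j$, and refine so that $L_j'$ is either identically zero or never zero. In the first case stop. In the second case put
\[
G_{j+1}=g/|L_j'|=gG_j/|G_j'|,
\]
which is positive and admissible. Stop in any case once $L_K$ has been treated, where $K=m+2$. For each $j\ge1$ that occurs, $L_{j-1}$ is strictly monotone on the fibres and
\begin{equation}\label{eq:change}
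d\mu_x=G_j\,|dL_{j-1}| .
\end{equation}

\medskip\noindent\emph{Step 3: Riemann sums.}
Let $A_x\subset J_x$ be a definable family of intervals. Suppose that for some $j\ge1$ the oscillation of $L_j$ on $A_x$ is at most $M$, with $M$ independent of $x$. We claim that $x\mapsto\mu_x(A_x)$ is tame.

Given $\delta>0$, cut $A_x$ into the at most $M/\delta+1$ nonempty intervals
\[
A_{x,r}=\{y\in A_x:\ r\delta\le L_j-\textstyle\inf_{A_x}L_j<(r+1)\delta\},\qquad r=0,1,\dots
\]
The function
\[
F(x)=\sum_r\Bigl(\inf_{A_{x,r}}G_j\Bigr)\,\osc_{A_{x,r}}L_{j-1}
\]
is definable. By \eqref{eq:change}, $F(x)\le\mu_x(A_x)\le e^\delta F(x)$, which proves the claim. This settles every piece on which some $L_j'$ vanishes. From now on $L_1,\dots,L_K$ are strictly monotone.

\medskip\noindent\emph{Step 4: a linear relation.}
Write $G_1,\dots,G_K$ as subanalytic functions of $(x,w)$. Apply (F3) in the variable $w_m$, then to the resulting coefficients in the variable $w_{m-1}$, and so on. After a refinement this gives
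\[
L_j=\log a_j(x)+\sum_{l=0}^m\lambda_{jl}\log|w_l-\theta_l(x,w_0,\dots,w_{l-1})|+O(1),
\]
uniformly on the piece, with the same $\theta_l$ for all $j$. The $m+2$ vectors $(\lambda_{j0},\dots,\lambda_{jm})$ lie in $\R^{m+1}$, so they are linearly dependent. Hence there are constants $q_1,\dots,q_K$, not all zero, and $C$ such that
\begin{equation}\label{eq:rel}
\osc_{J_x}\sum_{j=1}^Kq_jL_j\le C\qquad\text{for all }x .
\end{equation}
Let $j_0$ be the least index with $q_{j_0}\ne0$, and put $\eta=|q_{j_0}|/(2\sum_j|q_j|)$.

\medskip\noindent\emph{Step 5: conclusion.}
Refine so that, for each $1\le j<K$, the inequality $|L_{j+1}'|<\eta|L_j'|$ holds either everywhere or nowhere on the piece.

Suppose first that it holds for all such $j$. Then
\[
\Bigl|\sum_{j>j_0}q_jL_j'\Bigr|\le\tfrac12|q_{j_0}L_{j_0}'| .
\]
So $\sum_jq_jL_j'$ has constant sign on each fibre and absolute value at least $\frac12|q_{j_0}L_{j_0}'|$. By \eqref{eq:rel}, the oscillation of $L_{j_0}$ is at most $2C/|q_{j_0}|$, and Step 3 applies.

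Otherwise $|L_{j+1}'|\ge\eta|L_j'|$ throughout the piece for some $1\le j<K$. Use $s=\pm L_j$ as the coordinate on $J_x$, with the sign chosen so that $G_{j+1}$ decreases in $s$. By \eqref{eq:change}, $\mu_x$ has density $h(s)=G_{j+1}$ on an interval $(s_0,s_1)$, and $d\log h/ds\le-\eta$. Since $\mu_x$ is finite, $s_0>-\infty$. If $M>1$ and $s_1>s_0+M$, then
\[
\int_{s_0+M}^{s_1}h\,ds\le\frac{e^{-\eta(M-1)}}{\eta}\,h(s_0+1)\le\frac{e^{-\eta(M-1)}}{\eta}\int_{s_0}^{s_0+1}h\,ds .
\]
Let $A_x$ be the part of $J_x$ where $s<s_0+M$. In all cases,
\[
\mu_x(A_x)\le\mu_x(J_x)\le\{1+\eta^{-1}e^{-\eta(M-1)}\}\,\mu_x(A_x).
\]
The family $A_x$ is definable, and $L_j$ has oscillation at most $M$ on it. So $\mu_x(A_x)$ is tame by Step 3. As $M$ is arbitrary, $\mu_x(J_x)$ is tame. \qed

\subsection*{S.3 Proofs of Lemma~\ref{lem:avg} and Theorem~\ref{thm:unif}}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
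Let $t=e^\ell\ge1$. Since $H\ge1$, we have $\int_0^\ell\phi=E(H\wedge t)-1$. The function $u\mapsto u\wedge t$ is concave and subadditive on $[0,\infty)$, so
\[
\sum_i\omega_i(p_i^{-1}\wedge t)\le H\wedge t\le\sum_i(\omega_ip_i^{-1}\wedge t).
\]
For uniform $U$ and $0<c\le t$, $E(cU^{-1}\wedge t)=c\{1+\log(t/c)\}$. Therefore
\[
0\le\int_0^\ell(\phi-1)\le\sum_i\omega_i\log(1/\omega_i)\le\log d .
\]
Subtracting the values at $\ell=a$ and $\ell=b$ gives the first claim. Valid $p$-values can be coupled with uniform variables $U_i\le p_i$. Replacing $p_i$ by $U_i$ increases $\phi$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Choose $\delta>0$ with $e^{2\delta}(1+\eps/2)\le1+\eps$ and $e^{2\delta}(1-\eps)\le1-\eps/2$. By (C.2) there is a function $\tilde H$, definable in $(\vartheta,\omega,y)$, with $\tilde H\le H\le e^\delta\tilde H$ almost surely. By Theorem~\ref{thm:int} there is a function $\psi$, definable in $(\vartheta,\omega,\ell)$, with $\psi\le e^\ell P_\vartheta(\tilde H\ge e^\ell)\le e^\delta\psi$. It follows that
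\[
\psi(\ell)\le\phi(\ell)\le e^{2\delta}\psi(\ell-\delta).
\]
By (F1), the sets $A=\{\psi>1+\eps/2\}$ and $B=\{\ell\ge0:\psi<1-\eps\}$ together consist of at most $N$ intervals, possibly degenerate, with $N$ independent of $(\vartheta,\omega)$.

We have $\phi>1+\eps/2$ on $A$, which forces $A\subset(0,\infty)$. We have $\phi<1-\eps/2$ on $B+\delta$. By Lemma~\ref{lem:avg}, each of the intervals has length at most $2\eps^{-1}\log d$. Finally, $\phi(\ell)>1+\eps$ implies $\ell\in A+\delta$, and for $\ell\ge0$, $\phi(\ell)<1-\eps$ implies $\ell\in B$. The argument for $A$ uses only validity.
\end{proof}

\subsection*{S.4 Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:mrv}}

\begin{lemma}\label{lem:lim}
Assume (C.1) and fix $\vartheta$. Let $V_1,\dots,V_D$ be tame functions of $Y$ with $P(V_j>t)\le1/t$ for all $t>0$. Let $h:[0,\infty)^D\to[0,\infty)$ be definable, Lipschitz and positively homogeneous of degree one. Then $\tau(h)=\lim_{t\to\infty}tP\{h(V)>t\}$ exists and is finite. Moreover, $\tau(h_1+h_2)=\tau(h_1)+\tau(h_2)$.
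\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $h$ and $D$. Since $h(V)\le C\max_jV_j$, we have $tP\{h(V)>t\}\le C$. Given a small $\delta>0$, take definable $\tilde V_j\le V_j\le(1+\delta)\tilde V_j$. Then $|h(V)-h(\tilde V)|\le C\delta\max_jV_j$, so
\[
P\{|h(V)-h(\tilde V)|>\sqrt\delta\,t\}\le C\sqrt\delta/t .
\]
The bounded function $t\mapsto tP\{h(\tilde V)>t\}$ is tame by Theorem~\ref{thm:int}. Each of its definable approximations converges by (F1), so it has a limit $\tilde\tau\le C$. Hence the upper and lower limits of $tP\{h(V)>t\}$ lie between $\tilde\tau/(1+\sqrt\delta)-C\sqrt\delta$ and $\tilde\tau/(1-\sqrt\delta)+C\sqrt\delta$. Letting $\delta\to0$ shows that they agree.

It follows that $E\{h(V)\wedge t\}=\{\tau(h)+o(1)\}\log t$. For $a,b\ge0$,
\[
0\le a\wedge t+b\wedge t-(a+b)\wedge t\le t\,I(a+b>t).
\]
With $a=h_1(V)$ and $b=h_2(V)$, the right side has bounded expectation. Dividing by $\log t$ proves additivity.
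\end{proof}

Take $V_i=1/p_i$. The choice $h(V)=\max_ia_iV_i$ gives Corollary~\ref{cor:mrv}. Additivity gives $tP(H>t)\to\sum_i\omega_i=1$.

Now add the coordinates $V_{d+i}=1/(1-p_i)$. Since $H=(H-H^-)_++\min(H,H^-)$, Lemma~\ref{lem:lim} shows that $\kappa$ exists and that $tP(H-H^->t)\to1-\kappa$. The function $\pi\cot(\pi p)-1/p+1/(1-p)$ is bounded on $(0,1)$, so $\pi T-(H-H^-)$ is bounded. Together with $P(W_0>t)\sim1/(\pi t)$, this gives the second limit.

If $\min(H,H^-)>1/s$, then $p_i<s$ and $p_j>1-s$ for some $i,j$. Conversely, $p_i\le s$ and $p_j\ge1-s$ imply $\min(H,H^-)\ge\min_l\omega_l/s$. This proves the criterion for $\kappa=0$. \qed

\subsection*{S.5 Proof of Theorem~\ref{thm:bh}}

Define the rejection set $\mathcal R(q)$ for all $q>0$ by the same rule. It increases with $q$. Let $\mathrm{FDP}(q)=|\mathcal R(q)\cap\mathcal H_0|/\{R(q)\vee1\}$, and fix $0<q_0<q_1\le1$.

Suppose that $i\in\mathcal H_0$ is rejected at some level in $[q_0,q_1]$, and let $q_*$ be the least such level. Then $p_i\le q_*R(q_*)/d\le q_1$, and
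\[
\int_{q_0}^{q_1}\frac{I\{i\in\mathcal R(q)\}}{R(q)\vee1}\,\frac{dq}{q^2}\le\frac1{q_*R(q_*)}\le\min\Bigl(\frac1{dp_i},\frac1{q_0}\Bigr)I(p_i\le q_1).
\]
The last bound holds trivially if $i$ is not rejected. It decreases in $p_i$, so by validity its mean is at most $d^{-1}\{1+\log(dq_1/q_0)\}$. Summing over $\mathcal H_0$,
\begin{equation}\label{eq:fdr}
\int_{q_0}^{q_1}\frac{\mathrm{FDR}_\vartheta(q)}{q}\,\frac{dq}q\le\pi_0\log\frac{q_1}{q_0}+1+\log d .
\end{equation}

Take definable $\tilde p_i\le p_i\le e^\delta\tilde p_i$, with rejection sets $\tilde{\mathcal R}(q)$. Then $\mathcal R(q)\subset\tilde{\mathcal R}(q)\subset\mathcal R(e^\delta q)$. So the definable function
\[
U(q)=\frac{|\tilde{\mathcal R}(q)\cap\mathcal H_0|}{|\tilde{\mathcal R}(e^{-\delta}q)|\vee1}
\]
is at least $\mathrm{FDP}(q)$, with equality when $\mathcal R(e^{-\delta}q)=\mathcal R(e^\delta q)$. The set $\mathcal R$ changes at most $d$ times, so the remaining levels have measure at most $2d\delta$ under $dq/q$. Also $U(q)\le\sum_{i\in\mathcal H_0}I(p_i\le e^\delta q)$. Therefore
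\begin{align*}
E\int_{q_0}^{q_1}\{U(q)-\mathrm{FDP}(q)\}\frac{dq}{q^2}
&\le2d\delta\sum_{i\in\mathcal H_0}E\Bigl[\min\Bigl(\frac{e^\delta}{p_i},\frac1{q_0}\Bigr)I(p_i\le e^\delta q_1)\Bigr]\\
&\le2d^2\delta e^\delta\Bigl(1+\log\frac{q_1}{q_0}\Bigr).
\end{align*}

Choose $\delta$ so that $2d^2\delta e^\delta\le\eps/4$ and $e^\delta(\pi_0+\eps/2)\le\pi_0+\eps$. By Theorem~\ref{thm:int} there is a definable $\psi(\vartheta,q)$ with $\psi\le E_\vartheta U(q)/q\le e^\delta\psi$. By (F1), the set $\{q\in(0,1]:\psi>\pi_0+\eps/2\}$ consists of boundedly many intervals. If $[q_0,q_1]$ lies in one of them, then \eqref{eq:fdr} and the last display give
\[
(\eps/4)\log(q_1/q_0)\le1+\log d+\eps/4 .
\]
Outside these intervals, $\mathrm{FDR}_\vartheta(q)/q\le e^\delta\psi\le\pi_0+\eps$. \qed

\subsection*{S.6 Proof of Theorem~\ref{thm:t}}

Let each observation have the form $(A,B,B+\delta A)$, where $A$ and $B$ are independent standard normal variables and $\delta>0$ will be chosen small. After an orthogonal transformation of the sample, the $i$th statistic is $\sqrt\nu\,x_i/\|r_i\|$. Here $x_1,x_2\sim N(0,1)$ and $r_1,r_2\sim N_\nu(0,I)$ are independent, $x_3=x_2+\delta x_1$ and $r_3=r_2+\delta r_1$. Put $\rho_i=r_i/x_i$. Then
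\[
\rho_3=\lambda\rho_1+(1-\lambda)\rho_2,\qquad\lambda=\delta x_1/x_3 .
\]
The $p$-value $p_i$ is an increasing function of $\|\rho_i\|$, and $p_i\sim c_\nu\|\rho_i\|^\nu$ as $\rho_i\to0$, for a constant $c_\nu>0$.

\medskip\noindent\emph{Step 1: decomposition.}
Let $k_i=\lceil3p_i/\alpha\rceil$. The Simes rejection indicator equals
\[
\sum_iI(k_i=1)+\sum_{i<j}\{I(k_i=k_j=2)-I(k_i=k_j=1)\}+f_3(k_1,k_2,k_3).
\]
Checking the cases shows that $f_3$ is symmetric and that its only nonzero values, up to permutation, are
\[
f_3(1,1,1)=f_3(2,3,3)=f_3(3,3,3)=1,\qquad f_3(1,2,2)=-1,\qquad f_3(2,2,2)=-2 .
\]
The first sum has mean exactly $\alpha$.

\medskip\noindent\emph{Step 2: the term of order $\alpha^2$.}
Substitute $\rho_i=\{\alpha/(3c_\nu)\}^{1/\nu}u_i$. As $\alpha\to0$, $k_i$ tends to $\lceil\|u_i\|^\nu\rceil$ almost everywhere. Normalize Lebesgue measure on $\R^\nu$ so that the unit ball has mass one. Then $\|u\|^\nu$ is distributed according to Lebesgue measure on $(0,\infty)$.

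Given $x_1,x_2$, the density of $(\rho_1,\rho_2)$ is continuous and is largest at the origin, where it is proportional to $|x_1x_2|^\nu$. The pair terms and $f_3$ vanish unless two of the $u_i$ lie in a fixed ball. That set of $(u_1,u_2)$ has measure $O(1+|\lambda|^{-\nu}+|1-\lambda|^{-\nu})$. Multiplied by $|x_1x_2|^\nu$, this is
\[
O(|x_1x_2|^\nu+|x_2x_3/\delta|^\nu+|x_1x_3|^\nu),
\]
which is integrable. So dominated convergence applies. For $\lambda\ne0,1$, any two of the $u_i$ are linear coordinates, so each pair term integrates to zero. We obtain
\begin{equation}\label{eq:second}
\frac{\text{size}-\alpha}{\alpha^2}\longrightarrow C_\nu\,E\{|x_1x_2|^\nu\Psi(\lambda)\},\qquad
\Psi(\lambda)=\iint f_3\,du_1\,du_2 ,
\end{equation}
where $C_\nu>0$, $u_3=\lambda u_1+(1-\lambda)u_2$, and now $k_i=\lceil\|u_i\|^\nu\rceil$. Clearly $|\Psi|\le18$.

\medskip\noindent\emph{Step 3: the slope of $\Psi$ at zero.}
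At $\lambda=0$ we have $k_3=k_2$, and $\Psi(0)=\sum_{a,b\le3}f_3(a,b,b)=0$. Let $\lambda>0$ be small. Only $k_1,k_2\le3$ contribute, and then $k_3\le3$ by convexity. So $k_3$ differs from $k_2$ only near the spheres $\|u_2\|^\nu=c$ with $c=1,2$. There
\[
\|u_3\|^\nu-\|u_2\|^\nu=\nu\lambda c\{(v/c)^{1/\nu}\xi-1\}+O(\lambda^2),
\]
where $v=\|u_1\|^\nu$ and $\xi$ is the cosine of the angle between $u_1$ and $u_2$. Put
\[
m_c(v)=E\{(v/c)^{1/\nu}\xi-1\}_+,
\]
the mean being over uniform directions. It vanishes for $v\le c$ and is positive for $v>c$. Since $E\xi=0$, to first order in $\lambda$ the set where $(k_2,k_3)=(c,c+1)$ has measure $\nu\lambda c\,m_c(v)\,dv$. The set where $(k_2,k_3)=(c+1,c)$ has measure $\nu\lambda c\{1+m_c(v)\}\,dv$. On these sets, $f_3(k_1,k_2,k_3)-f_3(k_1,k_2,k_2)$ takes the following values:
\[
\begin{array}{c|rrr}
(k_2,k_3)&k_1=1&k_1=2&k_1=3\\\hline
(2,1)&1&1&0\\
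(1,2)&\cdot&-1&0\\
(3,2)&0&-1&0\\
(2,3)&\cdot&\cdot&1
\end{array}
\]
The dots mark empty sets. Adding the contributions,
\[
\Psi(\lambda)=\nu\lambda\Bigl\{2+\int_1^2m_1-\int_1^2m_1\Bigr\}+2\nu\lambda\Bigl\{-1+\int_2^3m_2\Bigr\}+o(\lambda)=b\lambda+o(\lambda),
\]
where $b=2\nu\int_2^3m_2(v)\,dv>0$. For $\lambda<0$, exchanging the roles of $u_2$ and $u_3$ gives $\Psi(\lambda)=(1-\lambda)^{-\nu}\Psi\{-\lambda/(1-\lambda)\}$. Hence $\Psi(\lambda)=b|\lambda|+o(|\lambda|)$ as $\lambda\to0$, and $|\Psi(\lambda)|\le C\min(|\lambda|,1)$ for all $\lambda$.

\medskip\noindent\emph{Step 4: choice of $\delta$.}
Either $|x_3|\ge|x_2|/2$ or $|x_2|\le2\delta|x_1|$. In both cases $\min(|\lambda|,1)\le2\delta|x_1/x_2|$. By dominated convergence,
\[
\delta^{-1}E\{|x_1x_2|^\nu\Psi(\lambda)\}\longrightarrow b\,E\{|x_1|^{\nu+1}|x_2|^{\nu-1}\}>0\qquad(\delta\to0).
\]
So the limit in \eqref{eq:second} is positive for a small fixed $\delta$.

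Finally, fix a level at which the size exceeds $\alpha$, and add independent normal noise of vanishing variance to the third variable. The covariance matrix becomes nonsingular. The $p$-values converge almost surely, and their limits equal a Simes threshold with probability zero. So the size converges, and the strict inequality persists. \qed

\end{document}
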